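\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,enumerate}
\usepackage[english]{babel}
\usepackage[right=3cm,left=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\grad}{\nabla}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Stabilization of semilinear waves without geometric control:
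a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joly and Laurent proved that the solutions of
$$\partial_{tt}^2u+\gamma(x)\partial_tu=\Delta u-\alpha u-f(x,u)$$
on a compact surface tend to zero when $f$ is defocusing and analytic in $u$
and the linear semigroup has a fast enough semi-uniform decay. We give a short
proof of their theorem. A limit trajectory solves a convolution equation in
time with an integrable kernel. One contraction argument extends it to complex
times, and in imaginary time elliptic unique continuation shows that it is
stationary. The proof uses no Galerkin decomposition, no resolvent estimate and
no unique continuation theorem for hyperbolic equations. It also removes two
hypotheses: the regularity of the damping, and the relation between the linear
decay rate and the growth of $f$.
\end{abstract}

\tableofcontents

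\section{Introduction}

This note concerns the long time behavior of the solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_{tt}^2u+\gamma(x)\partial_tu=\Delta u-\alpha u-f(x,u)~~&
\text{in }\Omega\times(0,+\infty)\\
u=0&\text{on }\partial\Omega\times(0,+\infty)\\
(u,\partial_tu)_{|t=0}=U_0\in H^1_0(\Omega)\times L^2(\Omega)~.
\end{array}\right.
\end{equation}
The standing assumptions are those of Joly and Laurent \cite{JL}.
\begin{enumerate}[(i)]
\item $\Omega$ is the interior of a smooth compact connected Riemannian surface
$\overline\Omega$, whose boundary is smooth and possibly empty, and $\Delta$ is
its Laplace-Beltrami operator.
\item $\alpha\geq0$ is a constant, and $\alpha>0$ if
$\partial\Omega=\emptyset$.
\item $\gamma\in L^\infty(\Omega,\RR_+)$ is positive on a set of positive
measure.
\item $f\in\Cc^1(\overline\Omega\times\RR,\RR)$ satisfies, for some $C>0$ and
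$p\geq1$ and for all $(x,u)$,
\begin{gather}
|f(x,u)|+|\grad_xf(x,u)|\leq C(1+|u|)^p~,\qquad
|\partial_uf(x,u)|\leq C(1+|u|)^{p-1}~,\label{hyp-growth}\\
f(x,u)\,u\geq0~.\label{hyp-sign}
\end{gather}
\end{enumerate}
The linear part of \eqref{eq} is generated on
$X=H^1_0(\Omega)\times L^2(\Omega)$ by
$$A=\left(\begin{array}{cc}0&Id\\ \Delta-\alpha Id&-\gamma(x)\end{array}\right)
~,\qquad D(A)=(H^2(\Omega)\cap H^1_0(\Omega))\times H^1_0(\Omega)~.$$
The last assumption is a decay estimate with loss of one derivative.
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item There are a function $h$, with $h(t)\to0$ as $t\to+\infty$, and a number
$\sigma_h\in(0,1)$ such that
\begin{equation}\label{hyp-decay}
\forall t\geq0~,~~\|e^{At}\|_{\Lc(D(A),X)}\leq h(t)\qquad\text{and}\qquad
\int_0^\infty h(t)^{1-\sigma_h}\dd t<\infty~.
\end{equation}
\end{enumerate}
In \cite{JL}, this integrability is required for a whole interval of exponents.
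One exponent is enough here.

\begin{theorem}\label{th1}
Suppose that {\normalfont(i)-(v)} hold and that $f$ is analytic in $u$, in the
sense that $u\mapsto f(\cdot,u)$ is real analytic from $\RR$ to
$\Cc^1(\overline\Omega)$. Then, for every $U_0\in X$, the solution of
\eqref{eq} satisfies
$$\|(u,\partial_tu)(t)\|_{H^1_0\times L^2}
~\xrightarrow[~t\to+\infty~]{}~0~.$$
In addition, given $R>0$ and $\sigma>0$, there is a function $h_{R,\sigma}$
tending to $0$ at $+\infty$ such that, for all $U_0\in X$ and $t\geq0$,
$$\|U_0\|_{H^{1+\sigma}\times H^\sigma}\leq R~~\Longrightarrow~~
\|(u,\partial_tu)(t)\|_{H^1_0\times L^2}\leq h_{R,\sigma}(t)~.$$
\end{theorem}

Theorem \ref{th1} contains the main result of Joly and Laurent,
\cite[Theorem 1.1]{JL}. Analyticity in $u$ has the same meaning here as there:
see \cite[Lemma 10.3]{JL}, and the remark ending Section \ref{section-basic}
for a formulation by Cauchy estimates. Their statement makes the following
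further assumptions, which we do not need:
\begin{itemize}
\item $f$ is smooth in $x$;
\item $\gamma$ is of class $\Cc^1$, or its support contains that of a $\Cc^1$
damping satisfying (v);
\item $h(t)=O(t^{-\beta})$ with $\beta>2p$.
\end{itemize}
They expected that the last condition could be relaxed at least to $\beta>p$.
Theorem \ref{th1} allows any $\beta>1$, whatever the value of $p$.

\vspace{3mm}

When the damping satisfies the geometric control condition of Bardos, Lebeau
and Rauch \cite{BLR}, the linear semigroup decays exponentially. Semilinear
stabilization in that regime has a long history, for which we refer to
\cite{Haraux,Zuazua,DLZ,JL13}. The paper \cite{JL} was the first to allow
undamped geodesics, and it describes several geometries in which (v) holds. The
central difficulty is to show that a trajectory which dissipates no energy is
stationary. The strategy of \cite{JL13,JL} is to prove that such a trajectory
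is analytic in time, and then to apply the unique continuation theorem of
Tataru, Robbiano-Zuily and H\"ormander \cite{Tataru,RZ,Hormander-partial}.

Analyticity is obtained there by the method of Hale and Raugel \cite{HR}. One
splits the solution into low and high spatial frequencies, expresses the high
frequencies as a holomorphic function of the low ones, and solves a
differential equation for the low ones. Under Assumption (v), this requires
decay estimates for the truncated semigroups, uniform in the truncation. In
\cite{JL} they are derived from resolvent estimates and from the theorems of
Batty-Duyckaerts \cite{BD} and Borichev-Tomilov \cite{BT}. The commutator of
$\gamma$ with the truncation is the source of the extra hypotheses on $\gamma$
and $\beta$. The later work of Laurent and Loyola \cite{LL}, surveyed in
\cite{LL-survey}, reaches finite time results under the geometric control
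condition, and it also relies on a Galerkin decomposition. We know of no proof
of \cite[Theorem 1.1]{JL} other than the original one.

\vspace{3mm}

We keep from \cite{HR,JL13,JL} the idea of proving analyticity in time, but we
smooth in time instead of truncating in space. A limit trajectory $w$ satisfies
$$w=K*N(w)~,\qquad N(w)=-f(\cdot,w)~,$$
where $K$ is an entry of the matrix $e^{At}$. Assumption (v) makes $K$
integrable in operator norm. If $G$ is a narrow Gaussian, it follows that
$$w=G*w+(K-G*K)*N(w)~,$$
where the first term is an entire function of time and the second one has a
small Lipschitz constant. The contraction principle then extends $w$ to a
complex strip. This is Lemma \ref{lemma-analytic}, which replaces the Galerkin
construction together with its resolvent estimates. Next,
$(x,s)\mapsto\partial_tw(x,is)$ solves an elliptic equation with a bounded
potential and vanishes where $\gamma>0$, so it is zero. Apart from textbook
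material, the only result that we quote is Aronszajn's theorem
\cite{Aronszajn} on linear elliptic equations.

Several ingredients are borrowed. The compactness argument of Section
\ref{section-compact} is LaSalle's principle, implemented essentially as in
\cite[Section 3]{JL}, and we prove it in full. Writing an integrable function
as a very regular part plus a small part is a familiar device from the proofs
of Wiener's lemma, see \cite{Newman}. Earlier analyticity results for solutions
defined on the whole line include those of Nussbaum \cite{Nussbaum} for delay
equations and of Bona and Li \cite{BonaLi} for convolution equations. The
reduction of uniqueness for waves to an elliptic problem appears in the work of
Robbiano \cite{Robbiano}. Laurent and Loyola use the substitution $t=is$ for
semilinear waves, to deduce analyticity in space \cite[Section 3]{LL-survey}.
Finally, the treatment of zero sets of positive measure is that of de
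Figueiredo and Gossez \cite{FG}.

The other results of \cite{JL}, on pseudo-convex foliations, explicit decay
rates and bounds in $H^2\times H^1$, are not discussed here.

\vspace{3mm}

Section \ref{section-basic} fixes the notations. Section \ref{section-compact}
reduces Theorem \ref{th1} to a property of limit trajectories. Section
\ref{section-UCP} gives the elliptic uniqueness result, and Section
\ref{section-analytic} contains the analyticity lemma and the end of the proof.

\section{Notations and standard facts}\label{section-basic}

Let $L=-\Delta+\alpha$, with the Dirichlet condition if there is a boundary. By
(i) and (ii), $L$ is self-adjoint and positive definite, with compact
resolvent. We write
$$\Hc^s=D(L^{s/2})~~(0\leq s\leq2)~,\qquad
X^s=\Hc^{1+s}\times\Hc^s~~(0\leq s\leq1)~.$$
These are interpolation scales with compact embeddings, and $X^0=X$,
$X^1=D(A)$. We have $\Hc^s\hookrightarrow H^s(\Omega)$ for $0\leq s\leq 2$ and
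$\Hc^s=H^s_0(\Omega)$ for $1/2<s\leq1$, see \cite{LM}. In dimension two,
$\Hc^1\hookrightarrow L^q(\Omega)$ for every finite $q$ and
$\Hc^{1+s}\hookrightarrow\Cc^0(\overline\Omega)$ for $s>0$.

The operator $A$ is a bounded perturbation of a skew-adjoint operator, so it
generates a group. For $t\geq0$, $e^{At}$ is a contraction of $X$. Since it
commutes with $A$, it is also bounded on $X^1$, uniformly for $t\geq0$. By (v)
and the density of $X^1$ in $X$,
\begin{equation}\label{eq-strong}
\forall U_0\in X~,\qquad\|e^{At}U_0\|_X\xrightarrow[~t\to+\infty~]{}0~.
\end{equation}

With $U=(u,\partial_tu)$ and $F(u,v)=(0,-f(\cdot,u))$, the solutions of
\eqref{eq} are defined by
\begin{equation}\label{eq-Duhamel}
U(t)=e^{At}U_0+\int_0^te^{As}F(U(t-s))\dd s~.
\end{equation}
By \eqref{hyp-growth}, $F$ is Lipschitz continuous on bounded subsets of $X$,
so the problem is locally well posed in both directions of time. The energy
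$$E(U)=\frac12\|U\|_X^2+\int_\Omega\int_0^{u(x)}f(x,\xi)\dd\xi\dd x$$
is continuous on $X$, and $E(U)\geq\frac12\|U\|_X^2$ by \eqref{hyp-sign}. Along
a solution,
\begin{equation}\label{eq-energy}
\frac{{\rm d}}{{\rm d}t}E(U(t))=-\int_\Omega\gamma\,|\partial_tu|^2\dd x~.
\end{equation}
This derivative lies between $-2\|\gamma\|_{L^\infty}E(U(t))$ and $0$. Hence
\eqref{eq} defines a continuous flow $(S(t))_{t\in\RR}$ on $X$, and forward
trajectories are bounded. Note also that \eqref{hyp-sign} gives $f(x,0)=0$.

\vspace{3mm}

\noindent{\bf Remark:} For a smooth $f$, the analyticity assumption of Theorem
\ref{th1} follows from the usual estimates
$|\partial_u^kf|\leq C_M^{k+1}k!$ on each set $\overline\Omega\times[-M,M]$.
Indeed, expand $f(x,u)=\sum_ka_k(x)T_k(u/M)$ in Chebyshev polynomials. The
$a_k(x)$ are the Fourier coefficients of $\phi\mapsto f(x,M\cos\phi)$, so that
$\|a_k\|_{\Cc^0}\leq Ce^{-ck}$ for some $c>0$ and $\|a_k\|_{\Cc^2}\leq C$. By
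interpolation, $\|a_k\|_{\Cc^1}\leq Ce^{-ck/2}$. The series therefore converges
in $\Cc^1(\overline\Omega)$, uniformly for $u$ in a complex neighborhood of
$[-M,M]$.

\section{Compactness and reduction to the limit
trajectories}\label{section-compact}

From now on, $\theta=\sigma_h/2\in(0,1/2)$. The nonlinearity gains almost one
derivative, and part of this gain can be exchanged for an integrable decay.

\begin{lemma}\label{lemma-gain}
The map $F$ sends bounded subsets of $X$ to bounded subsets of $X^{1-\theta}$.
Moreover, there is $m\in L^1(0,+\infty)$ such that
\begin{equation}\label{eq-gain}
\forall t\geq0~,\qquad\|e^{At}\|_{\Lc(X^{1-\theta},X^\theta)}\leq m(t)~.
\end{equation}
\end{lemma}
\begin{demo}
Set $q=2/(1+\theta)\in(1,2)$. By \eqref{hyp-growth},
$$|f(x,u)|+|\grad(f(x,u))|\leq C(1+|u|)^p+C(1+|u|)^{p-1}|\grad u|~.$$
If $u$ is bounded in $H^1_0(\Omega)$, H\"older's inequality bounds the right
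hand side in $L^q(\Omega)$. As $f(x,0)=0$, the function $f(\cdot,u)$ is bounded
in $W^{1,q}_0(\Omega)$, which embeds in
$H^{1-\theta}_0(\Omega)=\Hc^{1-\theta}$. This is the first claim.

Interpolating \eqref{hyp-decay} with the uniform bound on $X^1$ gives
$\|e^{At}\|_{\Lc(X^1,X^r)}\leq Ch(t)^{1-r}$ for $0<r<1$. We take
$r=\theta/(1-\theta)$ and interpolate this estimate, with weight $1-\theta$,
against $\|e^{At}\|_{\Lc(X^0)}\leq1$. The result is \eqref{eq-gain} with
$m=Ch^{1-2\theta}=Ch^{1-\sigma_h}$.
\end{demo}

Let us call \emph{limit trajectory} a solution $W=(w,\partial_tw)$ of the
equation, defined on $\RR$ and bounded in $X^\theta$, such that for all
$t\in\RR$
\begin{equation}\label{eq-limit}
\gamma\,\partial_tw(t)=0\qquad\text{and}\qquad
W(t)=\int_0^\infty e^{As}F(W(t-s))\dd s~.
\end{equation}

\begin{prop}\label{prop-reduction}
If $W\equiv0$ is the only limit trajectory, then both conclusions of Theorem
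\ref{th1} hold.
\end{prop}
\begin{demo}
Let $U(t)=S(t)U_0$ and let $E_\infty$ be the limit of the non-increasing
function $E(U(t))$. By Lemma \ref{lemma-gain}, the integrand in
\eqref{eq-Duhamel} has $X^\theta$-norm at most $Cm(s)$, uniformly in $t\geq0$.
The integral thus stays in a bounded subset of $X^\theta$, which is relatively
compact in $X$. In view of \eqref{eq-strong}, there are times $t_n\to+\infty$
such that $U(t_n)$ converges in $X$ to some $W_0$.

Set $W(t)=S(t)W_0$. For each $t\in\RR$ we have $U(t_n+t)\to W(t)$ in $X$, and
so $E(W(t))=E_\infty$. Hence $W$ is bounded in $X$, and \eqref{eq-energy} gives
$\gamma\partial_tw=0$. We write \eqref{eq-Duhamel} at time $t_n+t$ and let
$n\to\infty$. By \eqref{eq-strong} and dominated convergence in $X$, we obtain
the integral formula in \eqref{eq-limit}. This formula and Lemma
\ref{lemma-gain} bound $W$ in $X^\theta$. So $W$ is a limit trajectory.
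Therefore $W\equiv0$ and $E_\infty=0$, which is the first conclusion.

Let $\Bc$ be the closure in $X$ of
$\{U_0\in X:\|U_0\|_{H^{1+\sigma}\times H^\sigma}\leq R\}$. It is compact
because $\sigma>0$. The continuous functions $U_0\mapsto E(S(t)U_0)$ decrease
pointwise to $0$ as $t\to+\infty$. By Dini's theorem, they converge uniformly
on $\Bc$. The second conclusion follows with
$h_{R,\sigma}(t)=\max_{U_0\in\Bc}\sqrt{2E(S(t)U_0)}$.
\end{demo}

\section{Elliptic unique continuation}\label{section-UCP}

In this section, $\Vc$ is a connected smooth Riemannian manifold without
boundary, not necessarily compact, and $\Delta_\Vc$ is its Laplace-Beltrami
operator. We use the following classical result, see \cite{Aronszajn} or
\cite[Section 17.2]{Hormander}.

\begin{theorem}\label{th-Aronszajn}
{\bf Aronszajn (1957).}\\
Let $z\in H^2_{\rm loc}(\Vc,\CC)$ satisfy $|\Delta_\Vc z|\leq C|z|$ almost
everywhere. Suppose that there is $y\in\Vc$ such that
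$\int_{B(y,r)}|z|^2=O(r^k)$ as $r\to0$, for every $k$. Then $z\equiv0$.
\end{theorem}

Since $\gamma$ is only measurable, we need a version for zero sets of positive
measure. The argument is the one of \cite{FG}.

\begin{coro}\label{coro-UCP}
Suppose that $\dim\Vc=3$ and $b\in L^\infty(\Vc,\CC)$. Let
$z\in\Cc^0(\Vc,\CC)$ solve $\Delta_\Vc z=bz$ in the sense of distributions. If
$Z=\{z=0\}$ has positive measure, then $z\equiv0$.
\end{coro}
\begin{demo}
By elliptic regularity, $z\in H^2_{\rm loc}$. Take a chart centered at a
Lebesgue density point of $Z$, let $B_r$ be the coordinate ball of radius $r$
and set $I(r)=\int_{B_r}|z|^2$. For small $r$, the functions $z(r\,\cdot)$
solve on $B_2$ uniformly elliptic equations, whose coefficients are bounded and
whose leading coefficients are bounded in $\Cc^1$, uniformly in $r$. The
interior $H^2$ estimate and the embedding
$H^2(B_1)\hookrightarrow L^\infty(B_1)$ give
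$\sup_{B_r}|z|^2\leq Cr^{-3}I(2r)$. Thus
$$I(r)\leq C\,\frac{|B_r\setminus Z|}{r^3}\,I(2r)~,$$
and the quotient tends to $0$ with $r$. For any $k$, we therefore have
$I(r)\leq2^{-k}I(2r)$ for all small $r$. Iterating gives $I(r)=O(r^k)$, and
Theorem \ref{th-Aronszajn} applies.
\end{demo}

\section{Analyticity in time and proof of Theorem
\ref{th1}}\label{section-analytic}

\subsection{Bounded solutions of a convolution equation}

We write $\Pi_\delta=\{\zeta\in\CC:|\Im\zeta|<\delta\}$. Integrals of
vector-valued functions are Bochner integrals.

\begin{lemma}\label{lemma-analytic}
Let $Y$ be a complex Banach space, let $K\in L^1(\RR,\Lc(Y))$ and let
$w:\RR\to Y$ be continuous and bounded. Let $\Uc\subset Y$ be an open set
containing the closed balls $\overline B(w(t),r)$, $t\in\RR$, for some
$r\in(0,1]$. Let $N:\Uc\to Y$ be holomorphic, with $N$ and its differential
$DN$ bounded. If
$$\forall t\in\RR~,\qquad w(t)=\int_\RR K(s)N(w(t-s))\dd s~,$$
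then $w$ extends to a holomorphic map from a strip $\Pi_\delta$, $\delta>0$,
into $\Uc$.
\end{lemma}
\begin{demo}
Let $\Lambda$ be a common bound for $N$ and $DN$. By convexity, $N$ is
$\Lambda$-Lipschitz on each ball $\overline B(w(t),r)$. The Gaussians
$G(\zeta)=(\pi\varepsilon)^{-1/2}e^{-\zeta^2/\varepsilon}$ form an approximate
identity on $\RR$, so we can fix $\varepsilon>0$ such that $J=K-G*K$ satisfies
\begin{equation}\label{eq-small}
\Lambda\,\|J\|_{L^1(\RR,\Lc(Y))}\leq r/2\leq1/2~.
\end{equation}
The function $g(\zeta)=\int_\RR G(\zeta-s)w(s)\dd s$ is entire and $g'$ is
bounded on $\Pi_1$. We choose $\delta\in(0,1)$ such that
\begin{equation}\label{eq-g}
\forall\zeta\in\Pi_\delta~,\qquad\|g(\zeta)-g(\Re\zeta)\|\leq r/2~.
\end{equation}
On the real line, $g=G*w=(G*K)*N(w)$, and thus
\begin{equation}\label{eq-split}
w=g+J*N(w)\qquad\text{on }\RR~.
\end{equation}

Consider the set
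$$\Mc=\big\{v:\Pi_\delta\to Y\text{ holomorphic}~:~
\|v(\zeta)-w(\Re\zeta)\|\leq r\text{ for all }\zeta\in\Pi_\delta\big\}~.$$
It is complete for the uniform distance. It contains $g$, by \eqref{eq-g} and
because \eqref{eq-small} and \eqref{eq-split} give $\|g-w\|\leq r/2$ on $\RR$.
For $v\in\Mc$, define
$$\Phi(v)(\zeta)=g(\zeta)+\int_\RR J(s)N(v(\zeta-s))\dd s~.$$
This function is holomorphic on $\Pi_\delta$, since $N\circ v$ is holomorphic
and bounded and $J$ is integrable. By \eqref{eq-split},
$$\Phi(v)(\zeta)-w(\Re\zeta)=g(\zeta)-g(\Re\zeta)
+\int_\RR J(s)\big[N(v(\zeta-s))-N(w(\Re\zeta-s))\big]\dd s~,$$
which has norm at most $r/2+r/2$. So $\Phi$ maps $\Mc$ into itself, and by
\eqref{eq-small} it is a contraction of ratio $1/2$. Let $v$ be its fixed
point. For real $\zeta$, the last identity gives
$\sup_\RR\|v-w\|\leq\frac12\sup_\RR\|v-w\|$. Hence $v=w$ on $\RR$, and $v$ is
the required extension.
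\end{demo}

\subsection{Proof of Theorem \ref{th1}}

Let $W=(w,\partial_tw)$ be a limit trajectory. By Proposition
\ref{prop-reduction}, it is enough to show that $W\equiv0$. We complexify the
function spaces and set
$$Y=H^1_0(\Omega)\cap\Cc^0(\overline\Omega)~,\qquad
\|\cdot\|_Y=\|\cdot\|_{H^1}+\|\cdot\|_{L^\infty}~.$$
Then $\Hc^{1+s}\hookrightarrow Y\hookrightarrow\Hc^1$ for $s>0$. Since $W$ is
continuous in $X$ and bounded in $X^\theta$, it is continuous in
$X^{\theta/2}$. So $w:\RR\to Y$ is continuous and bounded.

\vspace{3mm}

{\noindent\bf$\bullet$ Step 1: the kernel}\\[1mm]
For $t\geq0$ and $\varphi\in Y$, let $K(t)\varphi$ be the first component of
$e^{At}(0,\varphi)$. For $t<0$, set $K(t)=0$. We have
$\|(0,\varphi)\|_{X^1}\leq C\|\varphi\|_Y$, so \eqref{eq-gain} gives
$$\forall t\geq0~,\qquad\|K(t)\varphi\|_Y\leq
C\|e^{At}(0,\varphi)\|_{X^\theta}\leq Cm(t)\|\varphi\|_Y~.$$
Moreover, on $[0,+\infty)$, the map $t\mapsto e^{At}(0,\varphi)$ is bounded in
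$X^1$ and Lipschitz in $X^0$, with constants at most $C\|\varphi\|_Y$. By
interpolation,
$$\forall t,t'\geq0~,\qquad\|K(t)-K(t')\|_{\Lc(Y)}\leq C|t-t'|^{1-\theta}~.$$
Thus $K$ is measurable for the operator norm and belongs to
$L^1(\RR,\Lc(Y))$.

\vspace{3mm}

{\noindent\bf$\bullet$ Step 2: the nonlinearity}\\[1mm]
The function $w(x,t)$ takes its values in some real interval $[-M,M]$. By
assumption, there is $\rho\in(0,1]$ such that
$u\mapsto f(\cdot,u)\in\Cc^1(\overline\Omega,\CC)$ extends holomorphically to a
neighborhood of the compact set
$D=\{u\in\CC:\operatorname{dist}(u,[-M,M])\leq\rho\}$. We set
$$\Uc=\bigcup_{t\in\RR}B_Y(w(t),\rho)~,\qquad r=\rho/2~,\qquad
N(v)=-f(\cdot,v)~.$$
The open set $\Uc$ is bounded in $Y$ and its elements take their values in $D$.
The chain rule
$$\grad\big(\partial_u^jf(x,v)\big)=(\grad_x\partial_u^jf)(x,v)
+\partial_u^{j+1}f(x,v)\,\grad v$$
shows that, for $j=0,1,2$, the functions $\partial_u^jf(\cdot,v)$ are bounded
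in the Banach algebra $H^1(\Omega)\cap\Cc^0(\overline\Omega)$, uniformly for
$v\in\Uc$. The space $Y$ is the ideal of this algebra formed by the functions
vanishing on $\partial\Omega$. Since $f(x,0)=0$, the map $N$ is bounded from
$\Uc$ to $Y$. For $v\in\Uc$ and small $\varphi\in Y$, Taylor's formula gives
$$N(v+\varphi)-N(v)+\partial_uf(\cdot,v)\varphi
=-\varphi^2\int_0^1(1-s)\,\partial_u^2f(\cdot,v+s\varphi)\dd s~,$$
and the right hand side is $O(\|\varphi\|_Y^2)$ in $Y$. So $N$ is holomorphic
on $\Uc$, and its differential $DN(v)\varphi=-\partial_uf(\cdot,v)\varphi$ is
bounded uniformly in $v$.

The first component of the integral formula in \eqref{eq-limit} reads
$w=K*N(w)$. By Lemma \ref{lemma-analytic}, $w$ extends to a holomorphic map
$w:\Pi_\delta\to\Uc\subset Y$.

\vspace{3mm}

{\noindent\bf$\bullet$ Step 3: imaginary time}\\[1mm]
We denote by primes the derivatives with respect to $\zeta$. The maps
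$$\zeta\mapsto\gamma\,w'(\zeta)\in L^2(\Omega)\qquad\text{and}\qquad
\zeta\mapsto w''(\zeta)+Lw(\zeta)-N(w(\zeta))\in H^{-1}(\Omega)$$
are holomorphic on $\Pi_\delta$. They vanish on $\RR$, by \eqref{eq-limit} and
\eqref{eq}, so they vanish on $\Pi_\delta$. Differentiating the second one
gives
$$w'''+Lw'+\partial_uf(\cdot,w)\,w'=0\qquad\text{on }\Pi_\delta~.$$
On the product manifold $\Vc=\Omega\times(-\delta,\delta)$, define
$z(x,s)=w'(is)(x)$. This function is continuous and
$\partial_{ss}^2z(\cdot,s)=-w'''(is)$. Therefore
$$(\Delta+\partial_{ss}^2)z=bz~,\qquad\text{where}\quad
b(x,s)=\alpha+\partial_uf\big(x,w(is)(x)\big)~.$$
The potential $b$ is bounded, because $w(is)(x)\in D$. For each $s$, the
identity $\gamma w'(is)=0$ shows that $z(\cdot,s)$ vanishes almost everywhere
on $\{\gamma>0\}$. By (iii) and Fubini's theorem, the zero set of $z$ has
positive measure. Corollary \ref{coro-UCP} yields $z\equiv0$.

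The holomorphic function $w'$ vanishes on a segment, hence on all of
$\Pi_\delta$. So $w$ does not depend on time and solves $Lw+f(\cdot,w)=0$.
Testing this equation against $w$ and using \eqref{hyp-sign}, we get
$$\|w\|_{\Hc^1}^2=-\int_\Omega f(x,w)\,w\dd x\leq0~.$$
Thus $W\equiv0$, and Theorem \ref{th1} is proved.\hfill$\square$

\end{document}
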